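\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb{R}}
\def\eps{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Justification of the short-pulse equation from Maxwell's equations beyond wave breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the short-pulse equation as the high-frequency limit of the one-dimensional Maxwell equations in a Kerr medium with a retarded linear response. The profile of the injected pulse is any compactly supported function of bounded variation, and the approximation remains valid after shocks have formed. Entropy solutions of Maxwell's equations are shown to exist on the time scale of the short-pulse equation and to follow its entropy solution, with an error of optimal order in the local $L^1$ norm. The approximation also holds in the energy norm on the whole half-line, and it determines the energy absorbed by the shocks.
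\end{abstract}

\section{Introduction}

An optical pulse that lasts only a few cycles has no slowly varying envelope, so it lies outside the range of the nonlinear Schr\"odinger equation. For such pulses in cubic media, Sch\"afer \& Wayne \cite{SW} proposed the {\em short-pulse equation}
\begin{equation}\label{sp}
A_{\xi\tau}=A+(A^3)_{\xi\xi}.
\end{equation}

Much is known about this model. It is integrable \cite{SS05} and has explicit modulated pulses \cite{SS06}. Small solutions are global \cite{PS10}, and small localized solutions exhibit modified scattering \cite{Ok}. Large solutions can break in finite time \cite{LPS}. Coclite \& di Ruvo continued solutions past the breaking time as entropy solutions \cite{CdR1}, and obtained discontinuous solutions as limits of a regularized short-pulse equation \cite{CdR2}.

This article concerns the relation between (\ref{sp}) and the equations it was designed to approximate. A linearly polarized wave in a Kerr medium filling the half-line $x>0$ obeys Maxwell's equations
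\begin{equation}\label{max}
H_t+E_x=0,\qquad (E+E^3)_t+H_x+J=0,\qquad J(t,x)=\int_0^t\kappa(t-t')E(t',x)\,dt',
\end{equation}
where $\kappa$ is the time derivative of the linear susceptibility. The medium is initially at rest, and a pulse of duration $\mathcal O(\eps)$ is injected at its boundary:
\begin{equation}\label{data}
E(0,x)=H(0,x)=0,\qquad E(t,0)=2\eps\, a\Big(\frac{t}{2\eps}\Big).
\end{equation}
We assume throughout that $a\in BV(\R)$ is supported in an interval $[0,\ell]$ and that
\begin{equation}\label{kernel}
\kappa\in C^1([0,\infty)),\quad \kappa(0)=1,\quad \kappa'\in L^1\cap L^\infty,\quad \kappa(|t|)\ \mbox{is positive definite}.
\end{equation}
The last condition says that the medium is passive. The assumptions hold for the Lorentz model, where $\kappa=\chi'$ with $\chi''+\Gamma\chi'+\omega_0^2\chi=0$, $\chi(0)=0$, $\chi'(0)=1$ and $\Gamma>0$. They also hold for convex combinations of such kernels, and for $\kappa\equiv1$, which gives $E_{xx}=E_{tt}+E+(E^3)_{tt}$.

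Problem (\ref{max})--(\ref{data}) was studied by Chung, Jones, Sch\"afer \& Wayne \cite{CJSW}. They justified the linear short-pulse equation for the linear Lorentz medium, tested the nonlinear equation numerically, and left its justification up to times $\mathcal O(1/\eps)$ as an open problem. Pelinovsky \& Schneider \cite{PS} obtained a nonlinear result with (\ref{max}) replaced by the model equation $u_{tt}-u_{xx}+u+(u^3)_{xx}=0$. Their $H^2$ estimate applies to small smooth solutions of (\ref{sp}) under constraints on three anti-derivatives of the data. Semilinear short pulses were treated by Alterman \& Rauch \cite{AR}. All these results concern regular solutions. For weak solutions with small variation, geometric optics was justified in \cite{DM,Sch,CXZ}, for conservation laws without dispersion. To our knowledge, no earlier result connects (\ref{sp}) with a full wave system after the wave has broken.

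We treat Maxwell's equations themselves, with no restriction on the size or the moments of $a$, and we allow shocks. Introduce the variables
\begin{equation}\label{scal}
\tau=\eps x,\qquad \theta=-\xi=\frac{t-x}{2\eps},\qquad (E,H)=2\eps\,(e,h),\qquad J=4\eps^2 j.
\end{equation}
The sum of the two equations in (\ref{max}) becomes
\begin{equation}\label{sum}
\tfrac12(e+h)_\tau+(e^3)_\theta+j=0,\qquad j(\tau,\theta)=\int_0^\theta\kappa(2\eps(\theta-\theta'))\,e(\tau,\theta')\,d\theta',
\end{equation}
where we anticipate that the fields vanish for $\theta<0$. Setting $h=e$ and $\eps=0$ gives (\ref{sp}) in the form
\begin{equation}\label{spe}
A_\tau+(A^3)_\theta+B=0,\qquad B=\int_0^\theta A\,d\theta',\qquad A(0,\cdot)=a,\qquad A=0\ \mbox{ for }\theta<0.
\end{equation}
This problem has a unique global entropy solution $A$ (Proposition \ref{p-sp}).

For (\ref{max}) we use the entropy condition of Lax \cite{Lax}. Put $w=E+E^3$, denote the inverse function by $E=f(w)$, and let $U=(w,H)$ and $\mathcal U_\delta=\{U:|E|\le\delta,\ |H|\le\delta\}$. An entropy pair is a pair of $C^2$ functions of $U$ with $q_w=f'\eta_H$ and $q_H=\eta_w$. An {\em entropy solution of amplitude $\delta$} on $(0,t_*)$ is a measurable map $U:(0,t_*)\times\R_+\to\mathcal U_\delta$, together with a boundary value $U_b:(0,t_*)\to\mathcal U_\delta$ whose electric field is given by (\ref{data}), such that
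\begin{equation}\label{ent}
\mathcal D_\eta(\varphi):=\iint\big(\eta(U)\varphi_t+q(U)\varphi_x-\eta_w(U)J\varphi\big)\,dx\,dt+\int q(U_b)\varphi(t,0)\,dt\ \ge\ 0.
\end{equation}
Here $U$ and $U_b$ are extended by zero to $t<0$. The inequality is required for all pairs with $\eta$ convex on $\mathcal U_\delta$ and all $0\le\varphi\in C_c^\infty((-\infty,t_*)\times[0,\infty))$. A solution of amplitude $\delta$ is also one of any larger amplitude. For the energy pair
$$
\eta_0=\tfrac12(E^2+H^2)+\tfrac34E^4,\qquad q_0=EH,
$$
we have $\mathcal D_{\eta_0}(\varphi)=\int\varphi\,d\mu$ with a measure $\mu\ge0$. It records the energy absorbed by shocks and vanishes for classical solutions. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $\delta_0>0$ such that the following holds for all $a$ and $\kappa$ as above and all $T>0$, with $t_*=(T+1)/\eps$.
\begin{itemize}
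\item[(i)] There is $C_0>0$ such that, for all small $\eps$, problem (\ref{max})--(\ref{data}) has an entropy solution of amplitude $C_0\eps^{1/2}$ on $(0,t_*)$.
\item[(ii)] For each $L>0$ there are $\eps_L,C_L>0$ such that, for $\eps<\eps_L$, every entropy solution of amplitude $\delta_0$ on $(0,t_*)$ satisfies
\begin{equation}\label{L1}
\esssup_{0<\tau<T}\int_0^L\big(|e-A|+|h-A|\big)\,d\theta+\int_0^T\!\!\int_0^L|e^3-A^3|\,d\theta\,d\tau\le C_L\,\eps.
\end{equation}
\item[(iii)] For every family of entropy solutions on $(0,t_*)$ whose amplitude tends to zero with $\eps$, in particular for those of part (i),
\begin{equation}\label{L2}
\esssup_{0<t<T/\eps}\ \eps^{-3/2}\Big\|(E,H)(t,\cdot)-2\eps\,(A,A)\Big(\eps t,\frac{t-\cdot}{2\eps}\Big)\Big\|_{L^2(\R_+)}\to0,
\end{equation}
\begin{equation}\label{heat}
\esssup_{0<t<T/\eps}\Big|\frac{\mu(\{t'\le t\})}{8\eps^3}-\Big(\|a\|_{L^2}^2-\|A(\eps t,\cdot)\|_{L^2}^2\Big)\Big|\to0.
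\end{equation}
\end{itemize}
\end{theorem}

The injected energy is $8\eps^3(\|a\|_{L^2}^2+\mathcal O(\eps))$. Hence (\ref{L2}) says that the relative error in the energy norm tends to zero, including the dispersive tail behind the pulse. The next statement shows that the regime of shocks is really attained, even in the lossless medium $\kappa\equiv1$.

\begin{corollary}\label{cor}
Let $a=\Lambda a_0$ with $a_0\ne0$, and fix $\tau\in(0,T)$. For the solutions of Theorem \ref{main}(i), the fraction of the injected energy absorbed by shocks up to time $\tau/\eps$ has a limit as $\eps\to0$. This limit tends to $1$ as $\Lambda\to\infty$.
\end{corollary}

\begin{remark}
The rate in (\ref{L1}) is optimal if $\kappa'(0)\ne0$ and $a\not\equiv0$ on $(0,L)$. This includes the Lorentz model, for which $\kappa'(0)=-\Gamma$. Indeed,
$$
j-B=\int_0^\theta\kappa(2\eps(\theta-\theta'))(e-A)\,d\theta'+2\eps\kappa'(0)\int_0^\theta B\,d\theta'+o(\eps).
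$$
Subtract (\ref{spe}) from (\ref{sum}) and test with a fixed $\varphi\in C_c^\infty((0,T)\times(0,L))$ that is not orthogonal to $\int_0^\theta B$. It follows that the left side of (\ref{L1}) is at least a positive multiple of $\eps$.
\end{remark}

\begin{remark}
Parts (ii) and (iii) assume no bound on the variation of the Maxwell solution, and allow its amplitude to be much larger than $\eps$. We neither use nor prove uniqueness for (\ref{max}). We obtain no rate in part (iii). Our norms are weaker than the $H^2$ norm of \cite{PS}, which is infinite once a shock is present.
\end{remark}

\begin{remark}
The proof builds on several classical tools: Glimm's scheme \cite{Gl} with the splitting of Dafermos \& Hsiao \cite{DH}, a potential for non-convex interactions in the spirit of \cite{Liu,Bi}, singular entropies defined by Goursat problems \cite{Da,PT}, and the error estimates of Kuznetsov \cite{Ku,BP}. Two observations make them work on the time scale $1/\eps$. First, Faraday's law bounds the variation of $J$ by the energy. Second, the entropy inequalities alone force the backward wave to be of relative size $\eps^2$ in $L^1$.
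\end{remark}

{\bf Organization of the paper:} Section 2 constructs the entropy solution of the short-pulse equation and shows that it loses no energy at infinity. Section 3 constructs solutions of Maxwell's equations with a truncated current. Section 4 contains the entropy estimates, which give part (ii) of Theorem \ref{main}. Section 5 removes the truncation and proves the remaining statements.

{\bf Notations:} $\|\cdot\|_p$ is the $L^p$ norm, $\TV$ is the total variation, and $\sgn0=0$. Constants $C$ do not depend on $\eps$, on the mesh size, or on the Maxwell solution. To integrate a balance law over a polygon means to test it with Lipschitz approximations of the characteristic function. The resulting relation holds for almost every position of the sides.

\section{Global solutions of the short-pulse equation}

An entropy solution of (\ref{spe}) is a locally bounded function $A\in C([0,\infty),L^1_{\rm loc}(\R))$ that vanishes for $\theta<0$, equals $a$ at $\tau=0$, and satisfies
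\begin{equation}\label{kr}
\partial_\tau|A-k|+\partial_\theta|A^3-k^3|+\sgn(A-k)B\le0\qquad\mbox{for }\tau>0\mbox{ and all }k\in\R.
\end{equation}
Well-posedness under a zero-mass condition is due to \cite{CdR1}. We give a short proof in our setting, where that condition is absent.

\begin{proposition}\label{p-sp}
Problem (\ref{spe}) has a unique entropy solution. For all $T,L>0$, the map $\tau\mapsto A(\tau,\cdot)$ on $[0,T]$ is bounded in $BV(-\infty,L)$ and Lipschitz in $L^1(-\infty,L)$. Moreover,
\begin{equation}\label{spb}
\|A(\tau,\cdot)\|_2\le\|a\|_2,\qquad \|A(\tau,\cdot)\|_{L^\infty(0,L)}\le\|a\|_\infty+\tau L^{1/2}\|a\|_2.
\end{equation}
\end{proposition}

\begin{proof}
We use Kruzhkov's theory \cite{Kr,Da} for $A_\tau+(A^3)_\theta=g$, with $BV$ data and a source that is bounded in $BV$. There is a unique entropy solution. Its supremum and its variation increase at rates at most $\|g\|_\infty$ and $\TV g$. Since the flux is increasing, the distance between two solutions in $L^1(-\infty,L)$ increases at a rate at most $\|g-\tilde g\|_{L^1(-\infty,L)}$, for every $L\le\infty$.

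Take $g=-1_{(0,L)}B$. This source is linear in $A$, and its $L^1$ and $BV$ norms are bounded by $C(L)\|A\|_{L^1(0,L)}$. Picard iteration in $C([0,T],L^1)$ therefore converges to a solution of (\ref{spe}) in the region $\theta<L$. The $L^1$ estimate and Gronwall's inequality give uniqueness in this region, so the solutions for different $L$ agree. The Lipschitz continuity follows from the equation.

The entropy $A^2$ gives a measure $\nu\ge0$ on $\{\tau>0\}$ with
\begin{equation}\label{nu}
\partial_\tau A^2+\partial_\theta\big(\tfrac32A^4+B^2\big)=-\nu.
\end{equation}
Hence, for almost all $L$ and all $\tau$,
\begin{equation}\label{bal}
\int_0^LA(\tau,\theta)^2d\theta+\nu\big((0,\tau]\times(-\infty,L)\big)+F_\tau(L)=\int_0^La^2d\theta,
\end{equation}
where $F_\tau(L)=\int_0^\tau(\frac32A^4+B^2)(\tau',L)\,d\tau'$. This gives the first bound in (\ref{spb}). Consequently $|B|\le\theta^{1/2}\|a\|_2$, which gives the second.
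\end{proof}

Low frequencies travel arbitrarily fast in (\ref{spe}), so energy might escape to $\theta=\infty$ in finite time. The next lemma excludes this.

\begin{lemma}\label{l-tight}
We have $A\in C([0,\infty),L^2(\R))$ and $\|A(\tau,\cdot)\|_2^2+\nu((0,\tau]\times\R)=\|a\|_2^2$ for all $\tau$.
\end{lemma}

\begin{proof}
It suffices to show that $L^{-1}\int_L^{2L}F_T\,d\theta\to0$ as $L\to\infty$, for each $T$. The identity then follows from (\ref{bal}). Subtracting (\ref{bal}) from it gives $\int_L^\infty A^2d\theta\le F_T(L)$ for $\tau\le T$ and almost all $L>\ell$, which yields the continuity.

By (\ref{spb}), the contribution of $A^4$ to the average is at most $C\int_0^T\int_L^\infty A^2\,d\theta\,d\tau$, and this tends to zero. For the contribution of $B^2$, take the Laplace transform in $\tau$ at $p=1+i\omega$, denoted by a hat. Put $\mathcal N(\theta)=\int_0^\infty e^{-\tau}|A|^3d\tau$. By (\ref{bal}), $\int_0^\infty A^4d\tau\le\|a\|_2^2$ for almost all $\theta$. The Cauchy--Schwarz inequality and (\ref{spb}) then give $\mathcal N\in L^2(\R_+)$.

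The function $Y=p\hat B+\widehat{A^3}$ satisfies $Y_\theta=a-\hat B=a-(Y-\widehat{A^3})/p$. Thus
$$
Y(p,\theta)=\int_0^\theta e^{-(\theta-\theta')/p}\Big(a+\frac{\widehat{A^3}}p\Big)\,d\theta'.
$$
Since ${\rm Re}(1/p)=|p|^{-2}$ and $|\widehat{A^3}|\le\mathcal N$, we have $|Y|\le\|a\|_1+\|\mathcal N\|_2$. For fixed $p$, the function $Y$ is a convolution of two $L^2$ functions, so it tends to zero as $\theta\to\infty$. Plancherel's identity gives
$$
\int_0^\infty e^{-2\tau}B(\tau,\theta)^2d\tau\le C\int_\R\frac{|Y(p,\theta)|^2}{1+\omega^2}\,d\omega+C\mathcal N(\theta)^2.
$$
The first term tends to zero by dominated convergence, and the second is integrable in $\theta$. So the averages over $(L,2L)$ tend to zero.
\end{proof}

\section{Entropy solutions of Maxwell's equations}

Faraday's law $H_t+E_x=0$ and an integration by parts in $t'$ show that
\begin{equation}\label{far}
J_x=-(H+\kappa'*H),
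\end{equation}
where $*$ is the convolution over $(0,t)$. For fields with bounded support we therefore have $J=\mathcal J[H]:=\int_x^\infty(H+\kappa'*H)\,dx'$. Given $K>0$, define the truncated current
\begin{equation}\label{trunc}
g[H]=\varpi(t)\mathcal J[H],\qquad \frac1{\varpi(t)}=\max\Big\{1,\ \frac{\|\mathcal J[H](t,\cdot)\|_\infty}{2K\eps^{3/2}},\ \frac{\|\partial_x\mathcal J[H](t,\cdot)\|_1}{2K\eps}\Big\}.
\end{equation}
Put $K_1=2K(T+2)$ and $m=4K_1\eps^{1/2}$.

\begin{proposition}\label{p-glimm}
For all small $\eps$ there is a Lipschitz map $U:[0,t_*]\to L^1(\R_+)$ with $U(0)=0$, with bounded support and with values in $\mathcal U_m$, which satisfies the definition of an entropy solution of amplitude $m$ with $J$ replaced by $g[H]$.
\end{proposition}

The variation of this solution is not assumed to be small, so we must keep track of the size of the interaction errors. We begin with the elementary waves of the system without current.

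Let $c=\sqrt{f'}\le1$ and $z=\int_0^wc$, so that $|E|\le|z|$. We use $z$ as a coordinate in place of $w$. Given two values $w^-$ (behind) and $w^+$ (ahead), put $p_0(y)=f'(w^-+y(w^+-w^-))$. Let $p$ be the derivative of the lower convex envelope of $y\mapsto\int_0^yp_0$ on $[0,1]$. The {\em forward wave} of Wendroff \cite{We} is the self-similar solution in which the value $w^-+y(w^+-w^-)$ travels with speed $\sqrt{p(y)}$, and $dH=\sqrt p\,dw$. As $f$ has one inflection point, the wave consists of at most one shock and one rarefaction. A {\em backward wave} is the image of a forward wave under $(x,H)\mapsto(-x,-H)$. Across either kind of wave,
\begin{equation}\label{wave}
H_{\rm right}-H_{\rm left}=\sigma+2\Phi(z^-,z^+),\qquad 2\Phi=(w^+-w^-)\int_0^1(\sqrt p-\sqrt{p_0})\,dy,
\end{equation}
where $\sigma=z^+-z^-$ is the {\em strength}.

\begin{lemma}\label{l-wave}
For states with $|z|\le10m$, the following holds with $\lambda=Cm^3$.
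\begin{itemize}
\item[(a)] $\Phi$ is Lipschitz with constant $\lambda$ in each variable, $\Phi(z,z)=0$, and
$$|\Phi(z^-+d,z^++d)-\Phi(z^-,z^+)|\le\lambda|d||\sigma|.$$
\item[(b)] $\sigma\Phi\ge0$, and $|\Phi(z_0,z_2)|\ge|\Phi(z_0,z_1)|+|\Phi(z_1,z_2)|$ if $z_1$ lies between $z_0$ and $z_2$. A value taken by a wave cuts it into two waves, and then equality holds.
\item[(c)] A wave with end states in $\mathcal U_m$ satisfies $\eta_t+q_x\le0$ for every pair with $\eta$ convex on $\mathcal U_m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S(p)=\sqrt p-p/2$. Since $\int p=\int p_0$, we have $2\Phi=(w^+-w^-)\Psi$ with $\Psi=\int_0^1(S(p)-S(p_0))\,dy$. On the range considered, $|f'-1|\le Cm^2$, $|f''|\le Cm$ and $|S'|\le Cm^2$. The value $p(y)$ is a max-min of averages of $p_0$ over intervals, so the map $p_0\mapsto p$ is $1$-Lipschitz in the supremum norm. Hence $|\Psi|\le Cm^4$, and $\Psi$ is Lipschitz in $(w^-,w^+)$ with constant $Cm^3$. A translation of $z^\pm$ by $d$ changes $w^+-w^-$ by $\mathcal O(|d||\sigma|)$. The claims follow.

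(b) Taking a convex envelope replaces the derivative by its averages over certain intervals. By Jensen's inequality, this does not decrease the integral of its square root. The envelope over a union of two adjacent intervals is the envelope of the two separate envelopes joined together. This proves both inequalities. A value taken by the wave is a point of contact with the envelope, which gives the last assertion.

(c) Only shocks need attention. By symmetry, consider a forward shock of speed $\varsigma>0$ with $w^-<w^+$. Then $\phi(w)=f(w)-f(w^-)-\varsigma^2(w-w^-)$ is positive on $(w^-,w^+)$ and vanishes at the endpoints. Consider the ordinary differential equation
$$
U'=X(U):=\big(H-H^-,\ f(w)-f(w^-)\big)-\varsigma(U-U^-).
$$
With $y=w'$ it reads $y'=\phi(w)-2\varsigma y$. The triangle $w\ge w^-$, $0\le y\le\varsigma(w^+-w)$ is forward invariant, because $0\le\phi(w)\le\varsigma^2(w^+-w)$. It corresponds to states in the rectangle spanned by $U^\pm$. Every orbit starting in it with $y>0$ converges to $U^+$, and along such an orbit
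$$
(q-\varsigma\eta-\nabla\eta\cdot X)'=-\nabla^2\eta(X,X)\le0.
$$
Letting the starting point tend to $U^-$ gives $(q-\varsigma\eta)(U^+)\le(q-\varsigma\eta)(U^-)$.
\end{proof}

A Riemann problem with jumps $[z]$ and $[H]$ is solved by a backward wave followed by a forward wave. By (\ref{wave}), their strengths satisfy
\begin{equation}\label{riem}
\sigma_F=\tfrac12([H]+[z])-\Phi_F-\Phi_B,\qquad \sigma_B=\tfrac12([H]-[z])-\Phi_F-\Phi_B.
\end{equation}
By Lemma \ref{l-wave}(a), the contraction principle determines the middle value of $z$ when the end states lie in $\mathcal U_{2m}$. At $x=0$, a single forward wave joins the prescribed value $z_b$ to the adjacent state.

\medskip\noindent{\it Proof of Proposition \ref{p-glimm}.}
{\bf Step 1: the scheme.} Take cells $(i\Delta,(i+1)\Delta)$, $i\ge0$, and times $t_n=n\Delta t$ with $\Delta t=\Delta/2$. At time $t_n$ do the following.
\begin{enumerate}
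\item Replace the solution in each cell by its value at $(i+\vartheta_n)\Delta$, where the $\vartheta_n$ are independent and uniform in $(0,1)$.
\item Subtract $\Delta t\,g(t_n,i\Delta)$ from $w$ in the $i$-th cell, where $g$ is computed by (\ref{trunc}) from the approximate solution already constructed. Update $z_b$ from (\ref{data}).
\item Solve all the Riemann problems up to time $t_{n+1}$.
\end{enumerate}
The support grows by at most one cell per step. By (\ref{trunc}),
\begin{equation}\label{gsum}
\sum_n\Delta t\,\|g(t_n,\cdot)\|_\infty\le K_1\eps^{1/2},\qquad \sum_n\Delta t\,\TV g(t_n,\cdot)\le K_1.
\end{equation}

At each time the solution is a finite chain of waves. Let $V_F$ and $V_B$ be the sums of $|\sigma|$ over its forward and backward waves, and put $V=V_F+V_B$. Let $W=\sum|\Phi|\le\lambda V$. Let $Q=\sum|\sigma\sigma'|$, summed over pairs in which a forward wave lies to the left of a backward wave. Define
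$$
\mathcal G=V_F+2V_B+\frac Q{8V_0}-\lambda^{-1/2}W\ \ge\ \frac V2,
$$
where $V_0$ is a constant chosen below. We prove by induction that $\mathcal G\le V_0$ and that $|z|,|H|\le m$ for all states of the chain. These bounds keep all states occurring in the next step within the range of Lemma \ref{l-wave}. We write $\partial$ for the change of a quantity.

{\bf Step 2: sampling.} Cutting the waves at the sampled values does not change $\mathcal G$, by Lemma \ref{l-wave}(b). We then replace the part of the chain between two consecutive samples by the solution of its Riemann problem, one part at a time.

If $\vartheta_n<1/2$, such a part consists of a forward, a backward and a forward wave. Denote their strengths by $\sigma_1,\beta,\sigma_2$ and the successive states by $z_0,\dots,z_3$. Let $D$ be the change in $\sum\Phi$. By (\ref{riem}), the outgoing strengths are $\beta-D$ and $\sigma_1+\sigma_2-D$. The new middle state is $\bar z+D$, where $\bar z=z_0-\beta=z_2-\sigma_1$. Put
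$$
I=|\sigma_1\beta|,\qquad \mathcal C=|\sigma_1|+|\sigma_2|-|\sigma_1+\sigma_2|.
$$
Put also $Z=|\Phi(\bar z,z_3)|-|\Phi(\bar z,z_2)|-|\Phi(z_2,z_3)|\ge0$ if $\sigma_1\sigma_2>0$, and $Z=0$ otherwise.

By Lemma \ref{l-wave}(a), $\Phi(\bar z,z_0)$ and $\Phi(\bar z,z_2)$ differ by at most $\lambda I$ from the incoming values $\Phi(z_2,z_1)$ and $\Phi(z_0,z_1)$. If $\sigma_1\sigma_2\le0$, the same lemma shows that both $\Phi(\bar z,z_3)-\Phi(\bar z,z_2)-\Phi(z_2,z_3)$ and its analogue with absolute values are $\mathcal O(\lambda\mathcal C)$. Together with Lemma \ref{l-wave}(b), this gives
$$
|D|\le2Z+C\lambda(I+\mathcal C),\qquad \partial W\ge Z-C\lambda(I+\mathcal C+|D|).
$$
Moreover, $\partial V_F\le-\mathcal C+|D|$, $\partial V_B\le|D|$ and $\partial Q\le-I+2V|D|$. Therefore, for $\lambda$ small in terms of $V_0$,
\begin{equation}\label{dec}
\partial\mathcal G\le-\frac12\Big(\mathcal C+\frac I{8V_0}+\lambda^{-1/2}Z\Big)\le-\frac14\lambda^{-1/2}|D|.
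\end{equation}

If $\vartheta_n>1/2$, the interior parts are mirror images of the one above, and (\ref{dec}) holds again. In addition, a backward wave of strength $\beta$ may reach the boundary. It disappears, and the strength of the boundary wave changes by $-\beta$. Then $\partial\mathcal G\le|\beta|\,(-1+V/(8V_0)+2\lambda^{1/2})\le0$.

{\bf Step 3: the source.} Let $\zeta_i$ be the change of $z$ in the $i$-th cell, and put $\mathcal S_n=\Delta t\,(\TV g+V\|g\|_\infty)$. Then
$$
|\zeta_i|\le\Delta t\,\|g\|_\infty,\qquad |\zeta_0|+\sum_{i\ge1}|\zeta_i-\zeta_{i-1}|\le C\mathcal S_n.
$$
By (\ref{riem}), the strengths at $x=i\Delta>0$ change by $\pm\frac12(\zeta_i-\zeta_{i-1})-D_i$, where $D_i$ is the change of $\Phi_F+\Phi_B$. By Lemma \ref{l-wave}(a),
$$
|D_i|\le|\partial\Phi_F|+|\partial\Phi_B|\le C\lambda\big(|\zeta_i-\zeta_{i-1}|+|\zeta_i|(|\sigma_F|+|\sigma_B|)+|D_i|\big).
$$
Hence $\sum_i|D_i|\le C\lambda\mathcal S_n$. The strength of the boundary wave changes by $\zeta_0-\partial z_b$. For small $\Delta$ and $\eps$ we obtain $\partial\mathcal G\le C_*(\mathcal S_n+|\partial z_b|)$ with an absolute constant $C_*$.

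Choose $V_0=2C_*K_1$. By (\ref{gsum}), the sum of all increases of $\mathcal G$ is at most
$$
C_*\big(K_1+2V_0K_1\eps^{1/2}+4\eps\TV a\big)\le V_0.
$$
Thus $\mathcal G\le V_0$. By (\ref{dec}), the sum of all the errors $|D|$ and $|D_i|$ is $\mathcal O(\lambda^{1/2})=\mathcal O(\eps^{3/4})$.

{\bf Step 4: the amplitude.} For a state of the chain, let $\Sigma_F$ and $\Sigma_B$ be the sums of the signed strengths of the forward and backward waves to its right. The fields vanish for large $x$, so (\ref{wave}) gives
$$
z=\Sigma_B-\Sigma_F,\qquad |H+\Sigma_F+\Sigma_B|\le2W.
$$
Cutting a wave does not increase $\max|\Sigma_F|$ or $\max|\Sigma_B|$. An interior interaction increases them by at most $|D|$. Away from the boundary, a source step increases them by at most $\Delta t\|g\|_\infty+\sum|D_i|$, because the differences $\zeta_i-\zeta_{i-1}$ telescope. The only sum not covered by these statements is $\Sigma_F$ at the boundary state, and it equals $\Sigma_B-z_b$.

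Let $X$ be the total of all these increments, so that $X\le K_1\eps^{1/2}+\mathcal O(\eps^{3/4})$. By induction, $|\Sigma_B|\le X$ and $|\Sigma_F|\le X+\sup|z_b|$. Hence $|z|,|H|\le2K_1\eps^{1/2}+\mathcal O(\eps^{3/4})<m$. Since $z$ and $H$ are monotone within each wave, the induction is complete.

{\bf Step 5: convergence.} Fix $\eps$ and let $\Delta\to0$. The approximations $U^\Delta$ have uniformly bounded support and variation, and $\|U^\Delta(t)-U^\Delta(t')\|_1\le C(|t-t'|+\Delta)$.

For an entropy $\eta$ and a test function $\varphi$, each sampling changes $\int\eta(U^\Delta)\varphi\,dx$ by $\mathcal O(\Delta)$, with conditional expectation $\mathcal O(\Delta^2)$. The total change therefore has mean square $\mathcal O(\Delta)$. This is Glimm's consistency argument \cite{Gl,Lax}. We may thus choose $\Delta\to0$ and the samples so that the total change tends to zero for a countable dense set of convex entropy pairs and test functions.

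By Helly's theorem, a subsequence converges to some $U$ in $L^\infty((0,t_*),L^1)$. Then $g[H^\Delta]\to g[H]$ uniformly. Lemma \ref{l-wave}(c) gives the entropy inequalities in $x>0$. Faraday's law passes to the limit together with its boundary term, which contains only the prescribed electric field. Since $U$ has bounded variation, it has a strong trace $U_b$ at $x=0$. Faraday's law identifies the electric field of this trace with (\ref{data}), and the entropy inequalities extend to the boundary.
\hfill$\Box$

\section{Entropy estimates for the error term}

In this section $U$ is an arbitrary entropy solution of amplitude $\delta_0$. Introduce the Riemann invariants and their rescaled versions
$$
r=\tfrac12(z+H)=2\eps u,\qquad s=\tfrac12(z-H)=2\eps v,
$$
and put $\mu_\eps=\mu/(8\eps^3)$. Then
\begin{equation}\label{uv}
h=u-v,\qquad u+v=e+\mathcal O(\eps^2|e|^3).
\end{equation}
We regard $c$ and $n=1/c=1+\frac32z^2+\mathcal O(z^4)$ as functions of $z=r+s$. Entropy pairs are characterized by $q_r=c\eta_r$ and $q_s=-c\eta_s$. Hessians are always taken in the variables $(w,H)$. In particular, $\nabla^2\eta_0=2(\nabla r\otimes\nabla r+\nabla s\otimes\nabla s)$.

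We first construct exact entropies of (\ref{max}) that imitate $|r-k|$.

\begin{lemma}\label{l-ent}
There are entropy pairs $(\Theta^k,\Xi^k)$, smooth in $(r,s,k)\in[-1,1]^3$ and vanishing for $r=k$, such that with $\rho=|r|+|s|+|k|$,
\begin{gather}
\Theta^k_r=n(r)+\mathcal O(\rho|s|),\qquad 2\Theta^k_w=1+\mathcal O(\rho^2),\qquad \Xi^k=(r-k)\big(1+\mathcal O(\rho|s|)\big),\label{e1}\\
\Theta^k-\Xi^k=\int_k^r(1-c)\Theta_r^k\,dr'=\tfrac12(r^3-k^3)+\mathcal O\big(|r-k|(\rho^4+\rho|s|)\big),\label{e2}\\
|\partial_k\Theta^k+n(k)|+|\partial_k\Xi^k+1|\le C|s|(|k|+|s|).\label{e3}
\end{gather}
For small $\delta_0$ and $|k|\le\delta_0$, the pair $(\eta^k,q^k)=\sgn(r-k)(\Theta^k,\Xi^k)$, with $\eta^k_w:=\sgn(r-k)\Theta^k_w$, satisfies
\begin{equation}\label{almost}
\mathcal D_{\eta^k}(\varphi)\ge-C\int\varphi\,d\mu\qquad\mbox{for all }\varphi\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=c'/(2c)=\mathcal O(|z|)$, and solve the Goursat problem
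$$
\alpha_s=\beta_r=-\gamma(\alpha+\beta),\qquad \alpha(r,0)=n(r),\qquad\beta(k,s)=0.
$$
This is a linear Volterra system with smooth coefficients. Its solution is smooth, and it is bounded by a constant times its data on the rectangle with corners $(k,0)$ and $(r,s)$. Put $\Theta^k=\int_k^r\alpha\,dr'$ and $\Xi^k=\int_k^rc\alpha\,dr'$. Then $\Theta^k_s=\beta$ and $\Xi^k_s=-c\beta$, so this is an entropy pair.

The equations give $\alpha=n(r)+\mathcal O(\rho|s|)$ and $\beta=\mathcal O(\rho^2)$. Also $c(r+s)=c(r)+\mathcal O(\rho|s|)$ and $2\Theta^k_w=c(\alpha+\beta)$. This proves (\ref{e1}) and (\ref{e2}).

The pair $\partial_k(\Theta^k,\Xi^k)$ is again an entropy pair, and it equals $(-n(k),-1)$ on $s=0$. On $r=k$ we have $\partial_k\Theta^k=-\alpha(k,s)$, whose $s$-derivative is $\gamma\alpha=\mathcal O(|k|+|s|)$. By the Volterra bound, $\partial_s\partial_k\Theta^k=\mathcal O(|k|+|s|)$ for all $r$. Integration in $s$ gives (\ref{e3}).

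For smooth $\chi\ge0$ supported in $(-1,1)$, the average $\eta^\chi=\int\chi(k)\eta^k\,dk$ is a smooth entropy. Its Hessian is
\begin{equation}\label{hess}
\nabla^2\eta^\chi=2\chi(r)\,\Theta^k_r\big|_{k=r}\,\nabla r\otimes\nabla r+\mathcal O(\|\chi\|_1).
\end{equation}
The first term is non-negative for small $\delta_0$. So $\eta^\chi+C\|\chi\|_1\eta_0$ is convex on $\mathcal U_{\delta_0}$. Apply (\ref{ent}) to it, and let $\chi$ be an approximate identity symmetric about $k$. This gives (\ref{almost}).
\end{proof}

We now fix $\delta_0$ so small that, for $U\in\mathcal U_{\delta_0}$ and $|k|\le\delta_0$, we have $\Theta_r^k>0$ and the relative error in the last formula of (\ref{e1}) is at most $1/2$. The subscript $b$ denotes boundary values.

\begin{lemma}\label{l-apriori}
Let $\eps$ be small, and let $U$ be an entropy solution of amplitude $\delta_0$ on $(0,t_1)$, where $t_1\le t_*$. Then $U=0$ for $x>t$. With constants independent of $t_1$, the total mass of $\mu_\eps$ is at most $C$, and
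\begin{equation}\label{en}
\|(E,H,J)(t,\cdot)\|_2\le C\eps^{3/2}\qquad\mbox{for almost all }t.
\end{equation}
If $t_1=t_*$, then for each $L$, on the rectangle $(0,T)\times(0,L)$,
\begin{equation}\label{lp}
\|u\|_4+\|v\|_4+\|j\|_2\le C,\qquad\|v\|_2\le C\eps,\qquad\|v\|_1\le C\eps^2,
\end{equation}
\begin{equation}\label{slice}
\int_0^L\big(|u_b-a|+|h_b-a|\big)\,d\theta+\esssup_{0<\tau<T}\int_0^L|v|\,d\theta\le C\eps.
\end{equation}
\end{lemma}

\begin{proof}
The energy transferred to the medium is
$$
M(t,x)=\int_0^tEJ\,dt'=\frac12\int_0^t\!\!\int_0^t\kappa(|t'-t''|)E(t',x)E(t'',x)\,dt'dt''.
$$
The Cauchy--Schwarz inequality for the positive definite kernel gives $M\ge J^2/2$ and $|\kappa|\le1$. The energy law reads $(\eta_0+M)_t+(EH)_x=-\mu$, and $\eta_0+M\ge|EH|$. Integrating it over truncated cones contained in $x>t$ shows that $U=0$ there. Integrating it over $\{t'<t\}$ gives
\begin{equation}\label{enid}
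\frac1{8\eps^3}\int_0^\infty(\eta_0+M)(t,x)\,dx+\mu_\eps(\{t'\le t\})=\int_0^{t/(2\eps)}a\,h_b\,d\theta.
\end{equation}
The right side is at most $I_*:=\int_0^{t_1/(2\eps)}|a\,h_b|\,d\theta<\infty$. If $t_1=t_*$, integration over $\{t-x<2\eps\theta\}$, truncated in time, gives in the same way, for almost all $\theta<L$,
\begin{equation}\label{flux}
\int_0^{T+1/2}\Big(\frac{(e-h)^2}{4\eps^2}+\frac32e^4+j^2\Big)(\tau,\theta)\,d\tau\le I_*.
\end{equation}

To estimate the backward wave, use the mirror image of the pair in Lemma \ref{l-ent} with $k=0$. This pair is $(\eta^\flat,q^\flat)(r,s)=(\eta^k,-q^k)|_{k=0}(s,r)$. It satisfies (\ref{almost}). By (\ref{e1}) and (\ref{e2}), $-q^\flat\ge|s|/2$ and $\eta^\flat+q^\flat\ge0$.

Integrate its entropy inequality over $\{x>x_0,\ t+x<2x_0+2\eps L\}$. The flux through the oblique side has a favourable sign. In the variables (\ref{scal}) we obtain, for $\tau_0=0$ and for almost all $\tau_0=\eps x_0>0$,
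\begin{equation}\label{back}
\int_0^L|v(\tau_0,\theta)|\,d\theta\le C\iint_{\Pi(\tau_0)}|j|\,d\theta\,d\tau+C\eps\,\mu_\eps(\Pi(\tau_0)).
\end{equation}
Here $\Pi(\tau_0)$ is the part of $[\tau_0,\tau_0+\eps^2L]\times[0,L]$ in $t<t_1$, and we assume $x_0+2\eps L\le t_1$. Since $|j|\le L\delta_0/\eps$ on $\Pi(\tau_0)$, the right side is at most $C\eps(1+I_*)$.

Take $\tau_0=0$ and $L=\min\{\ell,t_1/(2\eps)\}$. By (\ref{uv}), $h_b=a-2v_b+\mathcal O(\eps^2)$, so $I_*\le C+C\eps I_*$. Hence $I_*\le C$. Now (\ref{enid}) gives (\ref{en}) and the bound on $\mu_\eps$, and (\ref{back}) gives (\ref{slice}).

Since $\eps|e|\le C$, we have $|v|\le|e-h|+C\eps e^2$. So (\ref{flux}) gives $\|v\|_2\le C\eps$. As $\eps|v|\le C$, it also gives the first bound in (\ref{lp}). Finally, integrate (\ref{back}) over $\tau_0\in(0,T)$. Each point belongs to $\Pi(\tau_0)$ for a set of $\tau_0$ of length at most $\eps^2L$. Hence $\|v\|_1\le C\eps^2$.
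\end{proof}

We can now derive Kruzhkov's inequalities for $u$, up to small errors. For $|k|\le k_0$, with $k_0$ fixed and $\eps$ small, put
$$
\mathcal P_k=\frac{q^{2\eps k}}{2\eps},\qquad\mathcal Q_k=\frac{\eta^{2\eps k}-q^{2\eps k}}{4\eps^3},\qquad b_k=2\eta_w^{2\eps k}.
$$
In the variables (\ref{scal}), inequality (\ref{almost}) becomes
\begin{equation}\label{approx}
\frac{\mathcal D_{\eta^{2\eps k}}(\varphi)}{4\eps^2}=\iint\big(\mathcal P_k\varphi_\tau+\mathcal Q_k\varphi_\theta-b_kj\varphi\big)\,d\theta\,d\tau+\int\mathcal P_k(U_b)\varphi(0,\theta)\,d\theta\ge-C\eps\int\varphi\,d\mu_\eps.
\end{equation}
Write
$$
\mathcal P_k=|u-k|+R_k,\qquad \mathcal Q_k=|u^3-k^3|+\tilde R_k,\qquad N=1+|u|+|v|.
$$
Note that $\eps N\le C$. Lemma \ref{l-ent} gives $|R_k|\le\frac12|u-k|$ and
\begin{gather*}
|R_k|+|\tilde R_k|\le C(\eps^2N^5+N^2|v|),\qquad|b_k-\sgn(u-k)|\le C\eps^2N^2,\\
|\partial_kR_k|+|\partial_k\tilde R_k|\le C(\eps^2+|v|+v^2).
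\end{gather*}
The last bound follows from (\ref{e3}), since $(n(2\eps k)-1)/(2\eps^2)=3k^2+\mathcal O(\eps^2)$. Both remainders are continuous at $k=u$, so it is a Lipschitz bound in $k$. By (\ref{lp}), on each rectangle $(0,T)\times(-2,L)$,
\begin{gather}
\Big\|\sup_k\big(|R_k|+|\tilde R_k|+|b_k-\sgn(u-k)||j|\big)\Big\|_1\le C\eps,\label{r1}\\
\Big\|\sup_k\big(|R_k-R_0|+|\tilde R_k-\tilde R_0|\big)\Big\|_1\le C\eps^2.\label{r2}
\end{gather}
The extra power of $\eps$ in (\ref{r2}) is what gives the optimal rate.

\medskip\noindent{\it Proof of Theorem \ref{main}(ii).}
Let $k_0$ bound $|A|$ on $[0,T+1]\times[0,L+2]$. Write $X=(\tau,\theta)$ and $Y=(\tau',\theta')$. Let $\omega$ be a smooth probability density supported in $(0,\eps)^2$ with $\|\nabla\omega\|_1\le C/\eps$.

Take $\varphi(X)=\psi(\tau)\zeta(\theta)$. Here $\psi$ is non-increasing, $\psi(0)=1$, and $\psi=0$ for $\tau\ge T$. The weight is $\zeta=(L+1-\theta)_+$ for $\theta\ge0$ and $\zeta=L+1$ on $[-1,0]$. We cut $\zeta$ off in $(-2,-1)$, where all terms below vanish.

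Use the test function $\varphi(X)\omega(Y-X)$ twice: in (\ref{approx}) with $k=A(Y)$, and in (\ref{kr}) with $k=u(X)$. For fixed $X$ it is supported in $\tau'>0$, so (\ref{kr}) produces no boundary term. Integrate in the remaining variable and add the two inequalities.

The principal terms containing $\nabla\omega$ cancel. What remains of these terms is
$$
-\iint\varphi(X)\,\big(R_{A(Y)},\tilde R_{A(Y)}\big)(X)\cdot\nabla\omega(Y-X)\,dX\,dY.
$$
We may subtract $(R_0,\tilde R_0)(X)$ from the integrand, because $\int\nabla\omega=0$. By (\ref{r2}), this expression is $\mathcal O(\eps^2/\eps)=\mathcal O(\eps)$.

The terms $\tilde R_k\varphi_\theta$ and $(b_k-\sgn(u-k))j\varphi$ contribute $\mathcal O(\eps)$ by (\ref{r1}). So does the right side of (\ref{approx}). In the term with $\varphi_\tau\le0$ and in the boundary term, we use $\frac12|u-k|\le\mathcal P_k\le\frac32|u-k|$. By Proposition \ref{p-sp}, replacing $A(Y)$ and $B(Y)$ by $A(X)$ and $B(X)$ costs $\mathcal O(\eps)$, uniformly in $\psi$. The boundary term is then $\mathcal O(\eps)$ by (\ref{slice}).

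Now let $\psi\to1_{[0,\tau_1]}$. For almost all $\tau_1<T$ we obtain
\begin{equation}\label{gron}
\frac12\int_0^\infty\zeta|u-A|(\tau_1,\theta)\,d\theta+\int_0^{\tau_1}\!\!\int_0^{L+1}|u^3-A^3|\,d\theta\,d\tau\le\int_0^{\tau_1}\!\!\int_0^\infty\zeta|j-B|\,d\theta\,d\tau+C\eps.
\end{equation}
By (\ref{kernel}) and (\ref{uv}),
\begin{equation}\label{jB}
|j-B|\le\int_0^\theta\big(|u-A|+|v|+C\eps^2N^3+C\eps N\big)\,d\theta'.
\end{equation}
The last three terms contribute $\mathcal O(\eps)$ to (\ref{gron}), by (\ref{lp}). Since $\zeta$ is non-increasing on $\R_+$,
$$
\int_0^\infty\zeta(\theta)\int_0^\theta|u-A|\,d\theta'\,d\theta\le(L+1)\int_0^\infty\zeta|u-A|\,d\theta.
$$
Gronwall's inequality now bounds the left side of (\ref{gron}) by $C\eps$.

It remains to pass from $u$ to $e$ and $h$. We have $h=u-v$. The field $e$ is a $1$-Lipschitz function of $u+v$, and this function differs from the identity by $\mathcal O(\eps^2)$ on $[-k_0,k_0]$. Hence
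$$
|e-A|+|h-A|\le2|u-A|+2|v|+C\eps^2,\qquad |e^3-u^3|\le C(N^2|v|+\eps^2N^5).
$$
Together with (\ref{lp}) and (\ref{slice}), these bounds prove (\ref{L1}).
\hfill$\Box$

\section{Continuation argument and the end of the proof of Theorem \ref{main}}

\noindent{\it Proof of part (i).}
Consider any entropy solution of amplitude $\delta_0$ on $(0,t_1)$ with $t_1\le t_*$. By (\ref{far}), (\ref{en}) and $\kappa'\in L^1$, we have $\|J_x(t,\cdot)\|_2\le C\eps^{3/2}$. The current is supported in $0\le x\le t\le(T+1)/\eps$. Therefore
\begin{equation}\label{Jb}
\|J\|_\infty\le\big(2\|J\|_2\|J_x\|_2\big)^{1/2}\le K\eps^{3/2},\qquad\|J_x\|_1\le t^{1/2}\|J_x\|_2\le K\eps,
\end{equation}
where $K$ depends only on $a$, $\kappa$ and $T$.

Apply Proposition \ref{p-glimm} with this $K$, and with $\eps$ so small that $m\le\delta_0$. The resulting solution satisfies Faraday's law, so $\mathcal J[H]=J$. The two norms in (\ref{trunc}) are continuous in $t$ and vanish at $t=0$. Let $[0,t_1]$ be the largest interval in $[0,t_*]$ on which $\varpi=1$; then $t_1>0$.

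On $(0,t_1)$ we have an entropy solution of (\ref{max})--(\ref{data}). By continuity, (\ref{Jb}) holds at $t_1$. These bounds are half of the thresholds in (\ref{trunc}), so $t_1<t_*$ is impossible. This proves part (i) with $C_0=4K_1$.
\hfill$\Box$

\medskip\noindent{\it Proof of part (iii).}
Take any sequence $\eps\to0$ and times $t_\eps<T/\eps$ with $\eps t_\eps\to\tau_*$. We may assume that $t_\eps$ avoids the null set of times at which the integrated balance laws fail. Put $\theta_\eps=t_\eps/(2\eps)$ and define
$$
(e^\sharp,h^\sharp)(\theta)=\frac{(E,H)(t_\eps,t_\eps-2\eps\theta)}{2\eps}\quad\mbox{for }0<\theta<\theta_\eps,\qquad(e^\sharp,h^\sharp)=(a,a)\quad\mbox{for }\theta>\theta_\eps.
$$
By (\ref{enid}) and (\ref{slice}),
\begin{equation}\label{upper}
\Big\|\frac{e^\sharp+h^\sharp}2\Big\|_2^2+\Big\|\frac{e^\sharp-h^\sharp}2\Big\|_2^2+\mu_\eps(\{t\le t_\eps\})\le\|a\|_2^2+C\eps.
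\end{equation}
We bound the first and the third term from below.

Test the sum of the two equations (\ref{max}) with $\varphi(\theta)1_{\{t<t_\eps\}}$, where $\varphi\in C_c^\infty(\R)$. This gives
$$
\int_0^{\theta_\eps}\Big(\frac{e^\sharp+h^\sharp}2+2\eps^2(e^\sharp)^3\Big)\varphi\,d\theta=\int_0^{\theta_\eps}\frac{a+h_b}2\,\varphi\,d\theta+\iint_{\tau+2\eps^2\theta<\eps t_\eps}(e^3\varphi'-j\varphi)\,d\theta\,d\tau.
$$
The cubic term on the left is $\mathcal O(\eps)$, since $\eps|e^\sharp|\le C$ and $\|e^\sharp\|_2\le C$. By part (ii) and (\ref{jB}), $e^3\to A^3$ and $j\to B$ in $L^1((0,T)\times(0,L))$ for every $L$. Using (\ref{slice}) and the weak form of (\ref{spe}), we conclude that
\begin{equation}\label{weak}
\tfrac12(e^\sharp+h^\sharp)\rightharpoonup A(\tau_*,\cdot)\quad\mbox{in }L^2(\R_+).
\end{equation}

Next let $\varphi\in C_c^\infty((0,\tau_*)\times\R)$ with $0\le\varphi\le1$. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and with $\chi=1$ on an interval containing the values of $A$ on the support of $\varphi$. Consider the entropy
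$$
\eta_\eps=2\eps\int\chi(k)\,\eta^{2\eps k}\,dk.
$$
Let $\delta=\delta(\eps)\to0$ be the amplitude of the solution. By (\ref{e1}) and (\ref{hess}), the entropy $(1+C\delta^2+C\eps)\eta_0-\eta_\eps$ is convex on $\mathcal U_\delta$. Hence
$$
(1+o(1))\int\varphi\,d\mu_\eps\ge\int\chi(k)\iint\big(\mathcal P_k\varphi_\tau+\mathcal Q_k\varphi_\theta-b_kj\varphi\big)\,d\theta\,d\tau\,dk.
$$
We have $u\to A$, $u^3\to A^3$ and $j\to B$ in $L^1$ on the support of $\varphi$. Moreover, $\int\chi(k)\sgn(u-k)\,dk$ is a bounded Lipschitz function of $u$. By (\ref{r1}), the right side therefore converges to the dissipation of $A$ for the entropy $\int\chi(k)|A-k|\,dk$, tested with $\varphi$.

On the relevant interval this entropy differs from $A^2$ by an affine function. So the limit equals $\int\varphi\,d\nu$. For small $\eps$ the support of $\varphi$ lies in $\{t<t_\eps\}$. Taking the supremum over $\varphi$ and using Lemma \ref{l-tight}, we find
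\begin{equation}\label{lower}
\liminf_{\eps\to0}\mu_\eps(\{t\le t_\eps\})\ge\nu((0,\tau_*)\times\R)=\|a\|_2^2-\|A(\tau_*,\cdot)\|_2^2.
\end{equation}
This is trivially true if $\tau_*=0$.

The lower bounds given by (\ref{weak}) and (\ref{lower}) add up to $\|a\|_2^2$. By (\ref{upper}), the convergence in (\ref{weak}) is therefore strong, $e^\sharp-h^\sharp\to0$ in $L^2$, and $\mu_\eps(\{t\le t_\eps\})$ converges to the right side of (\ref{lower}). By Lemma \ref{l-tight}, $A(\eps t_\eps,\cdot)\to A(\tau_*,\cdot)$ in $L^2$. Since the sequence $t_\eps$ was arbitrary, (\ref{L2}) and (\ref{heat}) follow.
\hfill$\Box$

\medskip\noindent{\it Proof of Corollary \ref{cor}.}
By (\ref{heat}), the monotonicity of $\mu(\{t'\le t\})$ in $t$, and Lemma \ref{l-tight}, the absorbed fraction converges to $\nu((0,\tau]\times\R)/\|a\|_2^2$.

The function $\tilde A(\tau',\theta)=\Lambda^{-1}A(\Lambda^{-2}\tau',\theta)$ solves $\tilde A_{\tau'}+(\tilde A^3)_\theta=-\Lambda^{-2}\tilde B$ with initial value $a_0$, and $|\tilde B|\le\theta^{1/2}\|a_0\|_2$. As $\Lambda\to\infty$, it stays locally bounded and converges in $L^1_{\rm loc}$ to the entropy solution of $Z_{\tau'}+(Z^3)_\theta=0$ with the same initial value. The dissipation measures converge as distributions. So for every $\tau_0>0$,
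$$
\liminf_{\Lambda\to\infty}\frac{\nu((0,\tau]\times\R)}{\|a\|_2^2}\ge1-\frac{\|Z(\tau_0,\cdot)\|_2^2}{\|a_0\|_2^2}.
$$
By the comparison principle, $|Z|$ is bounded by the solution with initial value $\|a_0\|_\infty1_{(0,\ell)}$. For large $\tau'$ that solution is the rarefaction $\sqrt{\theta/(3\tau')}$ cut off by a shock, and its mass is constant. Hence $\|Z(\tau_0,\cdot)\|_2\to0$ as $\tau_0\to\infty$, which completes the proof.
\hfill$\Box$

\end{document}
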